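\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Scl}{\mathrm{Scl}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\pt}[1]{\par\smallskip\noindent\textup{\textbf{(#1)}}~}
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{Nonextendable automorphisms of recursively saturated\\ models of arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By stretching and shifting cofinal classes of indiscernibles, we give a negative solution to the problem of Kossak and Kotlarski on extending automorphisms to recursively saturated end extensions (Theorem A). We then use automorphisms that imitate such shifts to determine all normal subgroups of the automorphism groups of certain models, which confirms Kaye's conjecture for those models (Theorems B and C). Throughout, $M$ is a countable recursively saturated model of $\PA$.

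\head{Theorem A.}\textit{$M$ has an automorphism that extends to no recursively saturated proper elementary end extension of $M$. Such automorphisms are dense in $\Aut(M)$.}

\head{Theorem B.}\textit{$\Aut(M)$ has a least nontrivial normal subgroup. It consists of the automorphisms that fix $[0,b]$ pointwise for some $b$ above all definable elements.}

\head{Theorem C.}\textit{If $M$ is an arithmetically saturated model of true arithmetic, then $\Aut(M)$ has exactly one nontrivial proper normal subgroup.}
\end{abstract}

\blfootnote{\textit{Key Words}. Peano arithmetic, recursive saturation, automorphism, end extension, indiscernibles, satisfaction class, normal subgroup.}
\blfootnote{\textit{2020 Mathematics Subject Classification}. Primary: 03C62, 03H15; Secondary: 03C50, 20B27.}

\begin{center}
{\small TABLE OF CONTENTS}\smallskip

{\small\begin{tabular}{l}
1. INTRODUCTION\\
2. PRELIMINARIES\\
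\quad 2.1. Models of arithmetic\\
\quad 2.2. Truth sets\\
\quad 2.3. Indiscernibles\\
3. AUTOMORPHISMS THAT DO NOT EXTEND\\
4. THE LEAST NONTRIVIAL NORMAL SUBGROUP\\
5. NORMAL SUBGROUPS FOR TRUE ARITHMETIC\\
6. OPEN QUESTIONS
\end{tabular}}
\end{center}

\sect{1. INTRODUCTION}

\noindent A countable recursively saturated model $M$ of $\PA$ has continuum many automorphisms, and it has many recursively saturated elementary end extensions. Kossak and Kotlarski \cite{KK88,KK96} studied when a given automorphism of $M$ extends to a given such extension. Their work led to the following question, in which the extension may be chosen to suit the automorphism. It is one of Kossak's four problems \cite{K95}.

\head{Extension Problem.}\textit{Does every $f\in\Aut(M)$ extend to an automorphism of some countable recursively saturated proper elementary end extension of $M$?}\medskip

If recursive saturation of the extension is not demanded, Gaifman's theory of minimal types \cite{Gaifman} yields a positive answer. The same theory handles every $f$ that preserves an inductive satisfaction class, and these $f$ form a dense set. Theorem 3.3, a sharper form of Theorem A, shows that the answer is nevertheless negative for \emph{every} $M$. No nonzero power of our automorphism extends, even to an elementary self-embedding, and uncountable extensions do not help.

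The method comes from Enayat's paper \cite{Enayat} on set theory with a proper class of indiscernibles. There, a cofinal amenable class of indiscernibles is shown to be diagonally indiscernible. As a result, stretching it yields an \emph{end} extension whose coded subsets can be computed (\cite[Theorem 3.2, Lemma 4.2]{Enayat}), and shifting it yields a self-embedding (\cite[Theorem 3.8]{Enayat}). We stretch and shift $\omega$ times, using indiscernibles for ever shorter fragments of one satisfaction class. A class that is invariant under all the shifts must then be definable from each fragment. An extension of the automorphism would provide an invariant class that contradicts Tarski's theorem.

Sections 4 and 5 concern a second problem. Kaye \cite{Kaye94} proved that the closed normal subgroups of $G=\Aut(M)$ are the pointwise stabilizers $G_{(I)}$ of the $G$-invariant cuts $I$; see also Schmerl \cite{Sch01}. He conjectured that the only other normal subgroups are the groups $G_{(>I)}$ for such $I$ (see Definition 2.1.1). We show that the normal closure of any nontrivial automorphism contains one that pushes a cofinal sequence upward, as a shift does, and that sequences of far apart elements can replace indiscernibles for this purpose. This gives Theorem 4.6 (Theorem B) for all $M$, and Theorem 5.5 (Theorem C), which is Kaye's conjecture for arithmetically saturated models of true arithmetic. We know of no model for which the conjecture had been verified before. We do not settle it in general.

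Section 2 assembles the tools. The Extension Problem is solved in Section 3. Sections 4 and 5 can be read independently of Section 3, and Section 6 lists what remains open.

\medskip\textbf{History and Sources.}~For arithmetic, the extensions of Subsection 2.3 go back to Gaifman \cite{Gaifman}; our presentation follows the pattern of \cite{Enayat}. Chains of end extensions along which a satisfaction class is truncated occur in work of Schmerl and Kossak; see \cite{Sch81,KS}. Lemma 2.1.3 is folklore of the kind found in \cite{KKK}, and Lemma 4.4 is a form of Kotlarski's Moving Gaps Lemma. The limit in Lemma 4.2 is a classical way of conjugating dynamical systems, familiar from wave operators and Sternberg linearization.

\sect{2. PRELIMINARIES}

\begin{center}\textbf{2.1. Models of arithmetic}\end{center}

\head{2.1.1. Definitions.}Let $\mathcal L$ be the language of arithmetic. $\PA^*$ denotes $\PA$ with induction for all formulae of a finite language extending $\mathcal L$. We use Cantor's pairing function $\langle x,y\rangle$, and often identify a finite set or tuple with its code.

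\pt{a}$\Scl(a)$ is the set of elements that are $\mathcal L$-definable from $a$. We write $d>\Scl(a)$ if $d$ exceeds all of them. $K$ is the downward closure of $\Scl(0)$. Thus $K=\omega$ iff $M$ is a model of true arithmetic.

\pt{b}$X\subseteq M$ is a \emph{class} of $M$ if $X\cap[0,b]$ is coded in $M$ for every $b\in M$. An elementary extension $\mathcal B$ of $\mathcal A\models\PA^*$ is \emph{conservative} if every parametrically definable subset of $\mathcal B$ meets $\mathcal A$ in a parametrically definable subset of $\mathcal A$.

\pt{c}$\SSy(M)$ is the family of traces on $\omega$ of sets coded in $M$. $M$ is \emph{arithmetically saturated} if it is recursively saturated and $\SSy(M)$ is closed under the Turing jump.

\pt{d}$G=\Aut(M)$, and $\Fix(g)$ is the set of fixed points of $g$. The pointwise stabilizer of $A\subseteq M$ is $G_{(A)}$. For a cut $I$, we let $G_{(>I)}=\bigcup_{b>I}G_{([0,b])}$. If $M$ is countable, the cosets of the groups $G_{(A)}$ with $A$ finite form a basis for a Polish group topology on $G$.\medskip

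The following facts are standard; see \cite[Chapter 15]{Kaye91} and \cite[Chapter 1]{KS}.

\head{2.1.2. Theorem.}\textit{Let $M\models\PA$ be countable and recursively saturated.}

\pt{a}\textit{The type of every tuple of $M$ belongs to $\SSy(M)$. Every finitely satisfiable set of formulae over a finite tuple that belongs to $\SSy(M)$ is realized in $M$.}

\pt{b}\textit{If $M'$ is countable and recursively saturated, $\SSy(M')=\SSy(M)$, and $(M,a)\equiv(M',a')$, then $(M,a)\cong(M',a')$. In particular, tuples of $M$ with the same type are conjugate under $G$.}

\pt{c}(Chronic resplendence) \textit{If $T$ is a recursive theory in a finite extension of $\mathcal L\cup\{a\}$, and $T$ is consistent with $\mathrm{Th}(M,a)$, then $(M,a)$ has a recursively saturated expansion to a model of $T$.}\medskip

Call $d$ \emph{tiny over} $a$ if $d$ is nonstandard and lies below every nonstandard member of $\Scl(a)$. The next lemma is needed only in Sections 4 and 5.

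\head{2.1.3. Lemma.}\textit{Let $M\models\PA$ be countable and recursively saturated.}

\pt{a}\textit{If $d>\Scl(a)$, then $\tp(d/a)$ has arbitrarily large realizations.}

\pt{b}\textit{If $d$ is tiny over $a$, then each formula of $\tp(d/a)$ has a standard solution, and $\tp(d/a)$ has realizations below every nonstandard element.}

\pt{c}\textit{If $M$ is arithmetically saturated, then there is a tiny element over every $a$.}

\pt{d}\textit{If $t\in G_{(>\omega)}$ fixes $a$, then every type over $a$ realized in $M$ is realized in $\Fix(t)$.}

\head{Proof.}In (a), every formula of the type has unboundedly many solutions, since a largest solution would lie in $\Scl(a)$. In (b), the least solution of each formula lies in $\Scl(a)$ and is at most $d$. In (c), the set of Skolem terms with a nonstandard value at $a$ is arithmetical in $\tp(a)$. In all three cases Theorem 2.1.2(a) finishes the argument.

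For (d), list the type as $\varphi_j(x,a)$, $j\in\omega$, and let $w_n$ be the least solution of $\bigwedge_{j\le n}\varphi_j$. By Theorem 2.1.2(a) there are $s$ and a nonstandard $\nu$ such that $(s)_n=w_n$ for $n\in\omega$, and $\varphi_j((s)_i,a)$ holds whenever $j\in\omega$ and $j\le i\le\nu$. Each $w_n$ is fixed by $t$, so by overspill $(s)_i=(t(s))_i$ for all $i$ below some nonstandard bound. Any sufficiently small nonstandard $i$ is fixed by $t$, and then $(s)_i$ is the desired realization.\done

\begin{center}\textbf{2.2. Truth sets}\end{center}

Of the properties of satisfaction classes we need only correctness for standard formulae.

\head{2.2.1. Definition.}Fix a recursive list $\langle\varphi_e(x):e\in\omega\rangle$ of all unary $\mathcal L$-formulae. A set $S\subseteq M$ is a \emph{truth set} for $M$ if, for all $e\in\omega$ and $x\in M$,
\[\langle e,x\rangle\in S\iff M\models\varphi_e(x).\]
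It is \emph{inductive} if $(M,S)\models\PA^*$. For $\nu\in M$ let $S\res\nu=\{\langle e,x\rangle\in S:e<\nu\}$.

\begin{itemize}
\item Let $S$ be an inductive truth set. If $\nu$ is nonstandard, then $S\res\nu$ is also an inductive truth set. If $\nu$ is standard, then $S\res\nu$ is $\mathcal L$-definable.
\end{itemize}

\head{2.2.2. Lemma.}\textit{Let $M\models\PA$.}

\pt{a}\textit{No truth set for $M$ is parametrically definable in $M$.}

\pt{b}\textit{If $M$ is nonstandard and has an inductive truth set, then $M$ is recursively saturated.}

\pt{c}\textit{Suppose $M$ is countable and recursively saturated, and $\tp(a)=\tp(a')$. There are an inductive truth set $S$ and $f\in\Aut(M,S)\cap G_{(>\omega)}$ such that $(M,S)$ is recursively saturated and $f(a)=a'$. In particular, $G_{(>\omega)}$ is dense in $G$.}

\pt{d}\textit{Suppose $S$ is an inductive truth set and $(M,S)$ is recursively saturated. Let $X$ be a truth set that is parametrically definable in $(M,S)$. There is a nonstandard $\mu$ such that $X$ is not parametrically definable in $(M,S\res\nu)$ for any $\nu\le\mu$.}

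\head{Proof.}(a) is Tarski's theorem. If $\psi(z,p)$ defines a truth set, choose $e$ so that $\varphi_e(y)$ says ``$y=\langle i,q\rangle$ and $\neg\psi(\langle i,y\rangle,q)$'', and consider $y=\langle e,p\rangle$. Part (b) is the usual overspill argument, applied to the statement that some $x$ satisfies, according to $S$, the first $n$ formulae of a given recursive type.

For (c), consider the recursive theory which says that $S$ is an inductive truth set, that $f$ is an automorphism of $(M,S)$ sending $a$ to $a'$ and fixing $[0,\nu]$ pointwise, and that $\nu>n$ for each $n\in\omega$. Induction is demanded only for $\mathcal L\cup\{S\}$. Any finite part holds in $M$ with $\nu$ standard, $S$ definable without parameters, and $f$ any automorphism sending $a$ to $a'$. Now apply Theorem 2.1.2(c).

For (d), given an $(\mathcal L\cup\{S\})$-formula $\psi(x,p)$, let $\psi^\nu$ result from replacing $S$ by $S\res\nu$. By (a), every standard $\mu$ satisfies all of the formulae
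\[\forall\nu\le\mu\ \forall p\ \exists x\ \neg\bigl(x\in X\leftrightarrow\psi^\nu(x,p)\bigr).\]
By recursive saturation of $(M,S)$, so does some nonstandard $\mu$.\done

\begin{center}\textbf{2.3. Indiscernibles}\end{center}

\head{2.3.1. Lemma.}(Stretching and shifting) \textit{Every $\mathcal A\models\PA^*$ has a proper conservative elementary end extension $\mathcal A[\mathbb Z]$ of the same cardinality such that each $f\in\Aut(\mathcal A)$ has an extension $\widehat f\in\Aut(\mathcal A[\mathbb Z])$ with the following properties.}

\pt{a}\textit{For each integer $m\ne0$, all fixed points of $\widehat f^{\,m}$ lie in $\mathcal A$.}

\pt{b}\textit{If $f$ is the identity, then $\widehat f(x)\ge x$ for all $x$.}

\head{Proof.}Let $H$ be an unbounded set that is definable without parameters, and let $\varphi(u,x_1,\dots,x_r)$ be a formula. Color the increasing tuples $i<\bar x<\bar y$ from $H$ by the truth value of
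\[\forall u\le i\ \bigl(\varphi(u,\bar x)\leftrightarrow\varphi(u,\bar y)\bigr).\tag{$*$}\]
Ramsey's theorem in $\PA^*$ gives an unbounded homogeneous $H'\subseteq H$, definable without parameters. The homogeneous color is ``true'', because $[0,i]$ has only $2^{i+1}$ coded subsets. Comparing two tuples with a third one above both, we see that $(*)$ holds for all $i\in H'$ and all increasing $\bar x,\bar y$ from $H'$ above $i$. That is, $H'$ is \emph{diagonally indiscernible} for $\varphi$. By iteration we get $H_0\supseteq H_1\supseteq\cdots$ such that every formula has a diagonally indiscernible $H_k$.

Say that a property holds for \emph{almost all} $\bar x$ if it holds for all increasing tuples from some final segment of some $H_k$. Take new constants $c_n$ for $n\in\mathbb Z$. Consider the sentences $\varphi(a,c_{n_1},\dots,c_{n_r})$, where $a\in\mathcal A$ and $n_1<\dots<n_r$, such that $\mathcal A\models\varphi(a,\bar x)$ for almost all $\bar x$. They form a complete, finitely satisfiable extension of the elementary diagram of $\mathcal A$. Let $\mathcal A[\mathbb Z]$ be the Skolem hull of $\mathcal A\cup\{c_n:n\in\mathbb Z\}$ in a model of this theory. Its elements have the form $t(a,\bar c)$, where $t$ is a Skolem term.

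The extension is proper, since $c_0$ exceeds $\mathcal A$. It is conservative, since for each $\varphi$ the set $\{a:\varphi(a,\bar x)\text{ for almost all }\bar x\}$ is definable from one $H_k$. To see that it is an end extension, suppose $t(a,\bar c)<b\in\mathcal A$. Apply diagonal indiscernibility to the formula $t(a,\bar x)=w$, with $i$ above all $\langle a,w\rangle$ for $w<b$. It shows that $t(a,\bar x)$ has the same value for almost all $\bar x$, and $t(a,\bar c)$ equals that value.

Since the $H_k$ are definable without parameters, we obtain an automorphism by putting
\[\widehat f\bigl(t(a,c_{n_1},\dots,c_{n_r})\bigr)=t(f(a),c_{n_1+1},\dots,c_{n_r+1}).\]

For (a), let $\widehat f^{\,m}$ fix $t(a,\bar c)$. Passing to a large positive multiple of $m$, we get $t(a,\bar c)=t(a',\bar c\,')$, where $a'\in\mathcal A$ and $\bar c\,'$ lies entirely above $\bar c$. So $t(a,\bar x)=t(a',\bar y)$ for almost all $\bar x<\bar y$. Comparing two choices of $\bar x$ with a common $\bar y$, we find that $t(a,\bar x)$ is almost always constant. Hence $t(a,\bar c)\in\mathcal A$.

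If (b) failed at $t(a,c_{n+1},\dots,c_{n+r})$, then $t(a,x_2,\dots,x_{r+1})<t(a,x_1,\dots,x_r)$ would hold for all increasing tuples from a final segment of some $H_k$. Then $t(a,\bar x)$ would have no least value on that segment, contrary to induction.\done

\sect{3. AUTOMORPHISMS THAT DO NOT EXTEND}

We first show that an extendable automorphism must preserve a class that is a truth set. We then build an automorphism that preserves none.

\head{3.1. Lemma.}\textit{Let $N$ be a recursively saturated proper elementary end extension of $M$. Suppose that $f\in\Aut(M)$ fixes a nonstandard initial segment pointwise, and extends to an elementary embedding $j:N\to N$. Then $M$ has a class $X$ that is a truth set and satisfies $f[X]=X$.}

\head{Proof.}Take $b\in N\setminus M$. Since $j$ is injective and $j[M]=M$, also $j(b)\notin M$. By recursive saturation, some $s\in N$ codes a set such that, for all $e\in\omega$,
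\[N\models\forall x\le b\ \bigl(\langle e,x\rangle\in s\leftrightarrow\varphi_e(x)\bigr).\]
The same holds with $j(b)$ and $j(s)$ in place of $b$ and $s$. Hence every standard $\mu$ satisfies
\[\forall e<\mu\ \forall x\le\min(b,j(b))\ \bigl(\langle e,x\rangle\in s\leftrightarrow\langle e,x\rangle\in j(s)\bigr).\]
By overspill, so does some nonstandard $\mu$. Decreasing $\mu$, we may assume that $\mu\in M$ and $f(\mu)=\mu$. Let
\[X=\{\langle e,x\rangle\in M:e<\mu\text{ and }\langle e,x\rangle\in s\}.\]
Then $X$ is a truth set because $M\prec N$, and it is a class because $N$ end extends $M$. Finally, for $z=\langle e,x\rangle\in M$ with $e<\mu$,
\[z\in s\iff f(z)\in j(s)\iff f(z)\in s.\]
Thus $f[X]=X$.\done

\head{3.2. Theorem.}\textit{Let $M\models\PA$ be countable and recursively saturated, and let $\tp(a)=\tp(a')$. There is $f\in G_{(>\omega)}$ with $f(a)=a'$ such that, for $m\neq0$, no $f^m$-invariant class of $M$ is a truth set.}

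\head{Proof.}Let $M_0=M$, and take $S_0$ and $f_0$ as in Lemma 2.2.2(c). Choose nonstandard elements $\nu_0>\nu_1>\cdots$ that are coinitial in $M_0\setminus\omega$, such that $f_0$ fixes $[0,\nu_0]$ pointwise. Using Lemma 2.3.1, define
\[(M_{k+1},S_{k+1})=(M_k,S_k\res\nu_k)[\mathbb Z],\qquad f_{k+1}=\widehat{f_k}.\]
This makes sense because, inductively, $S_k$ is an inductive truth set for $M_k$, and $f_k$ preserves $S_k$ and fixes $\nu_k$. Since the $\nu_k$ decrease, elementarity at each step gives:

\medskip\noindent(1)\quad $(M_0,S_0\res\nu_k)\preceq(M_k,S_k\res\nu_k)$ for every $k$.\medskip

\noindent By Lemma 2.3.1(a) and induction on $k$:

\medskip\noindent(2)\quad $\Fix(f_k^m)\subseteq M_0$ for every $k$ and every $m\ne0$.\medskip

Let $M^*=\bigcup_kM_k$ and $f=\bigcup_kf_k$. Each $M_k$ is recursively saturated by Lemma 2.2.2(b), and hence so is $M^*$. As $M^*$ is a countable elementary end extension of $M$, it has the same standard system, and so $(M^*,a,a')\cong(M,a,a')$. It therefore suffices to verify the conclusion for $M^*$ and $f$.

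Suppose that $X$ is an $f^m$-invariant class of $M^*$ that is a truth set, where $m\ne0$. We claim:

\medskip\noindent(3)\quad For every $k$, the set $X\cap M_0$ is parametrically definable in $(M_0,S_0\res\nu_k)$.\medskip

\noindent Fix $k$, and take $b\in M_{k+1}\setminus M_k$. The set $X\cap[0,b]$ has a code below $2^{b+1}$, and this code lies in $M_{k+1}$. By conservativity, $X\cap M_k$ is defined in $(M_k,S_k\res\nu_k)$ by some formula $\psi(x,p)$. By induction in that structure, we may take $p$ to be the least parameter for which $\psi$ defines this set. Now $f_k^m$ is an automorphism of $(M_k,S_k\res\nu_k)$ that preserves $X\cap M_k$, so it fixes $p$. By (2), $p\in M_0$. By (1), $\psi(x,p)$ then defines $X\cap M_0$ in $(M_0,S_0\res\nu_k)$. This proves (3).

Since $M_0\prec M^*$, the set $X\cap M_0$ is a truth set for $M_0$. By (3) it is parametrically definable in $(M_0,S_0)$. Let $\mu$ be given for it by Lemma 2.2.2(d), and choose $k$ with $\nu_k\le\mu$. Then (3) is contradicted.\done

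Lemma 3.1, applied to the powers of the automorphism in Theorem 3.2, solves the Extension Problem.

\head{3.3. Theorem.}\textit{Let $M\models\PA$ be countable and recursively saturated. Every nonempty open subset of $\Aut(M)$ contains an $f$ with the following property: if $N$ is a recursively saturated proper elementary end extension of $M$, of any cardinality, then no nonzero power of $f$ extends to an elementary embedding of $N$ into itself.}\done

\head{3.4. Remark.}The extendable automorphisms are dense as well. If $S$ and $f$ are as in Lemma 2.2.2(c), then $f$ extends to $(M,S)[\mathbb Z]$, whose $\mathcal L$-reduct is recursively saturated. So extendability is never decided by finitely many values of an automorphism.

\sect{4. THE LEAST NONTRIVIAL NORMAL SUBGROUP}

From now on $M=\{m_n:n\in\omega\}$ is a countable recursively saturated model of $\PA$, and $G=\Aut(M)$. The \emph{backward $\gamma$-orbit} of $x$ is the sequence $\langle\gamma^{-n}(x):n\in\omega\rangle$. We begin with two lemmas on limits in $G$.

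\head{4.1. Lemma.}\textit{Let $A_0\subseteq A_1\subseteq\cdots$ be finite sets, and let $\pi_0\in G$ and $\pi_{n+1}=k_n\pi_n$, where $k_n\in G_{(A_n)}$. Suppose that $m_n,\pi_n(m_n)\in A_n$ for all $n$. Then the $\pi_n$ converge to some $\pi\in G$, and $\pi\pi_n^{-1}\in G_{(A_n)}$ for all $n$.}

\head{Proof.}For $n\ge i$, the values $\pi_n(m_i)$ and $\pi_n^{-1}(m_i)$ do not depend on $n$. Also, $\pi_{n'}\pi_n^{-1}\in G_{(A_n)}$ for $n'\ge n$.\done

\begin{itemize}
\item In this situation, if $x$ and $\pi_ng\pi_n^{-1}(x)$ both lie in $A_n$, then $\pi g\pi^{-1}(x)=\pi_ng\pi_n^{-1}(x)$. So when we build a conjugate of $g$ in stages, we can \emph{freeze} finitely many of its current values at each stage.
\end{itemize}

\head{4.2. Lemma.}\textit{Let $\gamma,\delta\in G$, and let $E=\{y:\gamma^{-1}(y)=\delta^{-1}(y)\}$. If every backward $\gamma$-orbit and every backward $\delta$-orbit eventually stays in $E$, then $\gamma$ and $\delta$ are conjugate in $G$.}

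\head{Proof.}Let $h_n=\delta^n\gamma^{-n}$. If $\gamma^{-n}(x)\in E$, then $h_{n+1}(x)=h_n(x)$. If $\delta^{-n}(x)\in E$, then $h_{n+1}^{-1}(x)=h_n^{-1}(x)$. So the $h_n$ converge to some $h\in G$. From $h_{n+1}\gamma=\delta h_n$ we get $h\gamma=\delta h$.\done

\begin{itemize}
\item If $\delta=u\gamma$, then $E=\Fix(u)$.
\end{itemize}

\head{4.3. Lemma.}\textit{Let $\langle e_i:i\le2\ell+2\rangle$ be a strictly increasing sequence coded in $M$, and suppose that $g\in G$ moves some element of $[0,\ell]$. Then $g(e_i)\ge e_{i+1}$ or $g^{-1}(e_i)\ge e_{i+1}$ for some $i<2\ell+2$.}

\head{Proof.}Otherwise $e_{2i}<g(e_{2i+1})<e_{2i+2}$ for all $i\le\ell$. Let $s$ code $\langle e_{2i+1}:i\le\ell\rangle$. Then $g(s)$ codes an increasing sequence with exactly one term in each interval $(e_{2i},e_{2i+2})$, and with no other terms. By induction in $M$, its $i$-th term lies in the $i$-th interval. But $g(e_{2i+1})$ is its $g(i)$-th term. So $g(i)=i$ for all $i\le\ell$, a contradiction.\done

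\head{4.4. Lemma.}\textit{If $g\ne1$, then $g$ or $g^{-1}$ has the following property, which is invariant under conjugation:}
\[(\uparrow)\qquad\textit{For every $a$ there are $d>a$ and $d'>\Scl(a,d)$ with $g(d)\ge d'$.}\]

\head{Proof.}Let $a$ exceed some element moved by $g$. Recursive saturation gives a coded sequence $\langle e_i:i\le2a+2\rangle$ with $e_0>a$, such that $t(y,z)<e_{i+1}$ for every Skolem term $t$ and all $y,z\le e_i$. By Lemma 4.3, some pair $(e_i,e_{i+1})$ witnesses $(\uparrow)$ at $a$ for one of $g$ and $g^{-1}$. Witnesses at $\langle a_1,a_2\rangle$ are also witnesses at $a_1$ and at $a_2$, so one of the two automorphisms works for all $a$.\done

\head{4.5. Proposition.}\textit{Suppose that $g$ satisfies $(\uparrow)$, $b>K$, and $f\in G$. There is a product $w$ of four conjugates of $g$ such that every backward $w$-orbit and every backward $fw$-orbit eventually stays in $[0,b]$.}

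\head{Proof.}We construct conjugates $\alpha,\beta$ of $g$ and a cofinal sequence $c_0<c_1<\cdots$ such that
\[\alpha(c_{4n})\ge c_{4n+3},\qquad\beta(c_{4n+2})\ge c_{4n+5},\qquad f(c_{j+1})\ge c_j\ \text{ for }j\ge2.\]
Each of $\alpha$ and $\beta$ starts as $g$ and is modified in stages as in Lemma 4.1, with its own sequence of finite sets. The element $c_j$ is chosen at stage $j$. At stage $1$ we take any $c_1>c_0$. The stages for $\alpha$ are as follows.

\smallskip\noindent\emph{Stage $4n$.} Choose the next finite set $A$ for $\alpha$, and a large $a$ with $A\subseteq\Scl(a)$. Apply $(\uparrow)$ to the current $\alpha$ to get $d$ and $d'$. Put $c_{4n}=d$.

\smallskip\noindent\emph{Stage $4n+3$.} By Lemma 2.1.3(a), choose a large realization $c_{4n+3}$ of $\tp(d'/a,d)$. Take $k\in G$ that fixes $a$ and $d$ and sends $d'$ to $c_{4n+3}$. Replace $\alpha$ by $k\alpha k^{-1}$. Now $\alpha(c_{4n})\ge c_{4n+3}$, and we freeze the value $\alpha(c_{4n})$.\smallskip

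\noindent Stages $4n+2$ and $4n+5$ do the same for $\beta$. Each $c_j$ can be taken as large as we like, so the other requirements can be met. Note that $c_2$ can be chosen independently of $f$.

Since automorphisms preserve order, for $j\ge2$ we have $\alpha(c_j)\ge c_j$ and $\beta(c_j)\ge c_j$. Moreover, $\alpha(c_j)\ge c_{j+1}$ unless $j\equiv3\pmod4$, and $\beta(c_j)\ge c_{j+1}$ unless $j\equiv1\pmod4$. Hence $\alpha\beta(c_j)\ge c_{j+1}$. Put $w=(\alpha\beta)^2$. For $j\ge2$,
\[w(c_j)\ge c_{j+2}\quad\text{and}\quad fw(c_j)\ge f(c_{j+2})\ge c_{j+1}.\]
So both $w^{-1}$ and $(fw)^{-1}$ map $[0,c_{j+1}]$ into $[0,c_j]$ for all $j\ge2$.

This proves the proposition for $b=c_2$ and all $f$. It therefore holds for every $b\ge c_2$, and by conjugation for every $b$ that has a conjugate above $c_2$. By Lemma 2.1.3(a), this includes every $b>K$.\done

\begin{itemize}
\item There is $\sigma\in G_{(>K)}$ with $\sigma\ne1$ and $\sigma(x)\ge x$ for all $x$. To see this, apply Lemma 2.3.1 to the identity of $(M,S)$, where $S$ is an inductive truth set, and recall that the $\mathcal L$-reduct of $(M,S)[\mathbb Z]$ is isomorphic to $M$. Since $\sigma^{-1}$ cannot satisfy $(\uparrow)$, $\sigma$ does.
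\end{itemize}

\head{4.6. Theorem.}\textit{If $g\ne1$, then every member of $G_{(>K)}$ is a product of eight conjugates of $g$ and $g^{-1}$. Hence $G_{(>K)}$ is the least nontrivial normal subgroup of $G$.}

\head{Proof.}We may assume that $g$ satisfies $(\uparrow)$. Let $f$ fix $[0,b]$ pointwise, where $b>K$, and take $w$ as in Proposition 4.5. By Lemma 4.2, $fw=hwh^{-1}$ for some $h\in G$. Thus $f=hwh^{-1}w^{-1}$. The subgroup $G_{(>K)}$ is normal because $K$ is invariant, and it contains $\sigma$.\done

\sect{5. NORMAL SUBGROUPS FOR TRUE ARITHMETIC}

In this section $M$ is a countable arithmetically saturated model of true arithmetic, so $K=\omega$. We write $G^0$ for $G_{(>\omega)}$. In view of Theorem 4.6, our task is to show that $G/G^0$ is simple.

\head{5.1. Definition.}A sequence in $M$ \emph{tends to $\omega$} if it eventually stays below each nonstandard element. An automorphism $\gamma$ is \emph{attracting at} $c$ if $c$ is nonstandard and its backward $\gamma$-orbit tends to $\omega$. The backward orbit of every $x\le c$ then tends to $\omega$ as well.

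\head{5.2. Proposition.}\textit{If $g\notin G^0$, then the normal closure of $g$ contains an automorphism that is attracting at some point.}

\head{Proof.}We first show that $g$ or $g^{-1}$ has the following property:

\medskip\noindent$(\downarrow)$\quad For every $a$ and every nonstandard $\varepsilon$ there are $d<d'<\varepsilon$ such that $d$ is tiny over $\langle a,d'\rangle$ and $g(d)\ge d'$.\medskip

\noindent Given $a$ and $\varepsilon$, let $e$ be tiny over $a$. We seek a nonstandard $\ell$ and a coded increasing sequence $\langle e_i:i\le2\ell+2\rangle$ of nonstandard elements below $\varepsilon$ such that, for each Skolem term $t$:

\smallskip\noindent(i)\quad if $t(a,e)=v\in\omega$, then $t(a,e_{i+1})=v$ for all $i<2\ell+2$;

\noindent(ii)\quad if $t(a,e)\notin\omega$, then $t(a,e_{i+1})>e_i$ for all $i<2\ell+2$.\smallskip

\noindent These demands form a set of formulae that is arithmetical in $\tp(a,e)$, and so belongs to $\SSy(M)$. Any finitely many of them are met by a standard sequence. Indeed, once a standard $e_i$ is chosen, the demands on $e_{i+1}$ form a formula of $\tp(e/a)$, which has a standard solution. So the required sequence exists. By (i) and (ii), each $e_i$ is tiny over $\langle a,e_{i+1}\rangle$. Since $g\notin G^0$, Lemma 4.3 gives witnesses at $(a,\varepsilon)$ for $g$ or for $g^{-1}$. Witnesses at $(\langle a_1,a_2\rangle,\min(\varepsilon_1,\varepsilon_2))$ serve for both $(a_i,\varepsilon_i)$, so one of the two automorphisms satisfies $(\downarrow)$. We may assume that it is $g$.

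Now run the construction of Proposition 4.5 downward. We obtain conjugates $\alpha,\beta$ of $g$ and nonstandard elements $c_0>c_1>\cdots$ tending to $\omega$, such that
\[\alpha(c_{4n+3})\ge c_{4n}\quad\text{and}\quad\beta(c_{4n+5})\ge c_{4n+2}.\]
At stage $4n$, let $a$ code the next finite set for $\alpha$, apply $(\downarrow)$ to the current $\alpha$ with a small $\varepsilon$, and put $c_{4n}=d'$. At stage $4n+3$, use Lemma 2.1.3(b) to choose a small realization $c_{4n+3}$ of $\tp(d/a,d')$. Conjugate $\alpha$ by an automorphism that fixes $a$ and $d'$ and sends $d$ to $c_{4n+3}$, and freeze $\alpha(c_{4n+3})$. Treat $\beta$ likewise at stages $4n+2$ and $4n+5$.

For $j\ge2$, both $\alpha(c_j)$ and $\beta(c_j)$ are at least $c_j$. Also $\alpha(c_j)\ge c_{j-1}$ unless $j\equiv0\pmod 4$, and $\beta(c_j)\ge c_{j-1}$ unless $j\equiv2\pmod4$. So $\alpha\beta(c_j)\ge c_{j-1}$ for $j\ge3$, and $\alpha\beta$ is attracting at $c_2$.\done

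\head{5.3. Lemma.}\textit{Suppose that $\gamma$ and $\delta=u\gamma$ are both attracting at $c$, and that the backward $\gamma$-orbit and the backward $\delta$-orbit of each $x\le c$ eventually stay in $\Fix(u)$. Then $\gamma$ and $\delta$ are conjugate modulo $G^0$.}

\head{Proof.}Apply Proposition 4.5 with $g=\sigma$, $b=c$ and $f=\gamma$. We get $w\in G^0$ with $w(x)\ge x$ for all $x$, such that every backward $\gamma w$-orbit enters $[0,c]$. Since $(\gamma w)^{-1}(x)\le\gamma^{-1}(x)$ for all $x$, every such orbit tends to $\omega$. As $w\in G^0$, such an orbit is a backward $\gamma$-orbit from some point on, so it eventually stays in $\Fix(u)$. Choose $w'\in G^0$ for $\delta$ in the same way.

If $y\in\Fix(u)$ lies below a suitable nonstandard bound, then
\[(\gamma w)^{-1}(y)=\gamma^{-1}(y)=\delta^{-1}(y)=(\delta w')^{-1}(y).\]
So $\gamma w$ and $\delta w'$ are conjugate by Lemma 4.2.\done

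\head{5.4. Proposition.}\textit{If a normal subgroup $\mathcal N$ of $G$ contains an automorphism $\gamma$ that is attracting at some point, then $\mathcal N=G$.}

\head{Proof.}By Theorem 4.6, $G^0\subseteq\mathcal N$. It suffices to show that $\mathcal N$ is comeager, since then $\mathcal N$ meets each of its cosets. In the Banach--Mazur game, two players alternately choose a decreasing sequence of nonempty open subsets of $G$. We give a strategy for Player II that forces the intersection into $\mathcal N$, which is enough by \cite[Theorem 8.33]{Kechris}.

The $n$-th move of Player II will be $u_nG_{(A_n)}$. Along with it she maintains a conjugate $\gamma_n$ of $\gamma$, a nonstandard $\varepsilon_n$, and a finite set $F_n$. The finite sets $A_n$ and $F_n$ increase with $n$, and for a fixed $c$ the following hold:

\smallskip\noindent(1)\quad $u_n$ fixes $[0,\varepsilon_n]$ pointwise.

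\noindent(2)\quad $\gamma_n$ is attracting at $c$, and $c\in F_n\subseteq[0,c]$.

\noindent(3)\quad $D_n:=\{\gamma_n^{-j}(x):x\in F_n,\ j\in\omega\}\subseteq\Fix(u_n)$.

\noindent(4)\quad $A_n$ contains $F_n$, $\varepsilon_n$, and all members of $D_n$ above $\varepsilon_n$.\smallskip

\noindent By (2), only finitely many members of $D_n$ exceed any given nonstandard element.

To begin, she uses the density of $G^0$ to pick $u_0\in G^0$ in the first open set, together with $\varepsilon_0$ as in (1). She puts $\gamma_0=\gamma$. She takes $c$ so far along a backward orbit tending to $\omega$ that the whole backward orbit of $c$ lies below $\varepsilon_0$, and provisionally sets $F_0=\{c\}$. She enumerates $[0,c]$ as $\{x_n:n\in\omega\}$, and finishes her move by Step 2 below. Each later move consists of Steps 1 and 2.

\medskip\noindent\emph{Step 1: answering Player I.} Pick $u_{n+1}\in G^0$ in the open set just played. Then $u_{n+1}=u_nt$, where $t\in G_{(A_n)}$ fixes $[0,\eta]$ pointwise for some nonstandard $\eta$. Let $e$ be tiny over $A_n$, and let $\bar y$ list the members of $D_n$ above $e$. By Lemma 2.1.3(b), $\tp(e,\bar y/A_n)$ has a realization $(e',\bar y')$ with $e'<\eta$. By Lemma 2.1.3(d), applied over $A_n\cup\{\eta\}$, we may take it in $\Fix(t)$. Choose $k\in G_{(A_n)}$ sending $(e,\bar y)$ to $(e',\bar y')$, and put $\gamma_{n+1}=k\gamma_nk^{-1}$. Since $k$ fixes $c$, $\gamma_{n+1}$ is attracting at $c$.

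The backward $\gamma_{n+1}$-orbits of the members of $F_n$ make up $k[D_n]$. Let $y\in D_n$. Then $u_n$ fixes $k(y)$, because either $y\in A_n$ or $k(y)\le\varepsilon_n$. Also $t$ fixes $k(y)$, because either $y$ occurs in $\bar y$ or $k(y)\le e'<\eta$. So (3) holds at $n+1$ with the provisional choice $F_{n+1}=F_n$. Choose $\varepsilon_{n+1}$ as in (1).

\medskip\noindent\emph{Step 2: attending to $x_n$.} Here $n$ is the index of the current move. Let $\delta_n=u_n\gamma_n$. The maps $\delta_n^{-1}$ and $\gamma_n^{-1}$ agree on $\Fix(u_n)$, so by (3) the point $c$ has the same backward orbit under both. Hence both backward orbits of $x_n$ tend to $\omega$. Choose $J$ such that both stay below $\min(c,\varepsilon_n)$ from their $J$-th terms on. From there on, both are backward $\gamma_n$-orbits inside $\Fix(u_n)$. Add the two $J$-th terms to $F_n$, which preserves (2) and (3).

Now choose $A_n$ satisfying (4), and large enough that $u_nG_{(A_n)}$ is a legal move. Put into $A_n$ the terms of the two orbits up to the $J$-th, and their preimages under $u_n$. Also put in the points that Lemma 4.1 requires for the convergence of the $u_n^{-1}$ and of the conjugators. This completes the move.\medskip

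At the end of the play, the intersection of the open sets consists of $u=\lim u_n$, and $\gamma_*=\lim\gamma_n$ is a conjugate of $\gamma$ by an automorphism that fixes $c$. So $\gamma_*$ is attracting at $c$. By (3), the backward $\gamma_*$-orbit of each member of $\bigcup_nF_n$ lies in $\Fix(u)$, and is therefore also its backward $u\gamma_*$-orbit. In particular, $u\gamma_*$ is attracting at $c$. By the values frozen in Step 2, the backward orbits of each $x_n$ under $\gamma_*$ and under $u\gamma_*$ both reach $F_n$. Lemma 5.3 now shows that $u\gamma_*$ is conjugate to $\gamma_*$ modulo $G^0$. Hence $u\in\mathcal N$.\done

\head{5.5. Theorem.}\textit{Let $M$ be a countable arithmetically saturated model of true arithmetic. Then $\Aut(M)$ has exactly three normal subgroups: $\{1\}$, $G_{(>\omega)}$, and $G$.}

\head{Proof.}A nontrivial normal subgroup contains $G^0$ by Theorem 4.6. If it is larger than $G^0$, then it equals $G$ by Propositions 5.2 and 5.4.

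We already know that $G^0\neq\{1\}$. Given $a$ and a nonstandard $\varepsilon$, the pigeonhole principle and recursive saturation give two distinct elements below $\varepsilon$ with the same type over $a$. So each of the countably many closed subgroups $G_{([0,\varepsilon])}$ is nowhere dense. Thus $G^0$ is meager, and $G^0\ne G$.\done

\sect{6. OPEN QUESTIONS}

\head{6.1. Question.}\textit{Suppose that $f\in G_{(>\omega)}$ preserves a class that is a truth set. Must $f$ extend to a recursively saturated proper elementary end extension?}

\begin{itemize}
\item The condition is necessary by Lemma 3.1. By the argument of Remark 3.4, it is sufficient when the truth set is inductive.
\end{itemize}

\head{6.2. Question.}\textit{Does Theorem A hold for every countable recursively saturated model of $\mathrm{ZFC}$?}

\begin{itemize}
\item Our proof uses conservativity. The stretched extensions of \cite[Lemma 4.2]{Enayat} are not conservative, so a different analysis of their invariant classes would be needed.
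\end{itemize}

\head{6.3. Question.}\textit{Is $G/G_{(>\omega)}$ simple for every countable recursively saturated model of $\PA$?}

\begin{itemize}
\item Kaye's conjecture predicts that it is. If $M$ has a nonstandard definable element, then the backward orbit of that element is constant, and the method of Section 5 does not apply.
\end{itemize}

\end{document}
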